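# Nonlinear and three-dimensional stability of travertine domes and stalactites

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steadily growing shapes formed by carbonate precipitation from a thin film are analyzed without assuming circular symmetry. Earlier axisymmetric linear theory found travertine domes to be unstable and stalactites to be stable. We show that both obey one quasilinear wave equation, and that with conditions imposed at the vent and tip the three-dimensional conclusions are the opposite. On a dome of finite radius with a steady vent, small smooth perturbations give a unique solution for all time. This solution coincides exactly with the steady dome after a finite time, which we compute and show to be optimal. The growing modes reported previously are obtained in closed form and are responses to an exponentially rising vent. For stalactites, the unstable spectrum is given by the bound states of a Schrödinger operator. Azimuthal numbers $m=0,1$ have no growing modes, every $m\ge2$ is unstable on a long enough stalactite, and the largest growth rate is asymptotically proportional to $m$.

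## I. Introduction

Many landforms are shaped by water whose path they themselves control. When the water forms a thin film, this feedback can select a shape that grows by pure translation. Examples are the travertine domes of hot springs [1,2], stalactites [3], stalagmites [4] and, with dissolution in place of deposition, karst pinnacles [5]. Such a shape explains observations only if the dynamics leads to it.

For domes and stalactites, stability was examined by Chan and Goldenfeld [2], using linear theory and circularly symmetric perturbations. They found growing modes of the dome at every positive growth rate, and none for the stalactite. To account for the existence of domes, they argued that the modes are carried downhill and masked by surface tension.

Other work has retained either circular symmetry or a simpler base state. Convergence to the ideal shape has been seen in axisymmetric computations for stalactites [3] and pinnacles [5]. Ripples, flutes and draperies have been studied on flat walls, with more complete hydrodynamics than we shall use [6–8]. In erosion theory, routing water along lines of steepest descent is known to produce transverse instabilities [9,10], and the use of characteristics to follow landforms goes back at least to Luke [11]. We know of no nonlinear stability theorem for the dome, and no non-axisymmetric spectrum for either ideal shape.

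Our aim is to supply both, under the physical assumptions of Ref. [2]. Eliminating the water flux leaves a wave equation in which the radius acts as time. On a dome, all the boundary data for this equation are given at the vent, and the initial surface is forgotten after a finite interval. On a stalactite, the data are divided between the two ends, and this produces a feedback instability.

Section II sets up the model. Section III treats the linear and nonlinear stability of domes, and Section IV the spectrum of stalactites. The two are compared in Section V, and Section VI concludes.

## II. Model for precipitation on a three-dimensional surface

### A. Surface growth

We describe the solid by a function $\zeta(r,\phi,t)$ of horizontal polar coordinates and time. It is the height of a dome, or the depth of a stalactite, so it always increases as the solid grows. Let
$$p=|\nabla\zeta|=\tan\theta,\qquad \mathbf n=-\nabla\zeta/p,$$
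and let $\mathbf n^\perp$ be the horizontal unit vector along a contour. A normal growth velocity $W$ gives $\zeta_t=W/\cos\theta$.

We use the growth laws of Ref. [2]. For domes, $W$ is proportional to the depth-averaged fluid velocity $U$ [12]. For stalactites, it is proportional to the film thickness $h$ [3].

### B. Fluid dynamics

As in Ref. [2], the flow is quasi-steady, the surface is locally flat on the scale of the film, and capillarity is neglected. The water then follows the lines of steepest descent, along $\mathbf n$ on a dome and along $-\mathbf n$ on a stalactite. Let $q$ be the discharge per unit length of contour. Contours are horizontal, so conservation of water reads $\nabla\cdot(q\mathbf n)=0$.

In laminar flow $q=gh^3\sin\theta/3\nu$, so $U\propto(q^2\sin\theta)^{1/3}$ and $h\propto(q/\sin\theta)^{1/3}$. In turbulent flow, the Chézy balance $C_fU^2=gh\sin\theta$ gives $U\propto(q\sin\theta)^{1/3}$.

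Let $Q$ be the total flux and $v_0$ the steady growth speed. We measure lengths in a unit $r_0$, time in $r_0/v_0$ and $q$ in $Q/2\pi r_0$. Choosing $r_0$ to absorb the remaining constant gives
$$\zeta_t=q^\gamma F(p),\qquad \nabla\cdot(q\mathbf n)=0. \tag{1}$$
For domes, $F=(p+p^3)^{1/3}$, with $\gamma=2/3$ in laminar flow and $\gamma=1/3$ in turbulent flow. For stalactites, $F=p^{-1/3}(1+p^2)^{2/3}$ and $\gamma=1/3$. With circular symmetry, $q=1/r$ and the laminar cases reduce to the models of Ref. [2].

### C. Reduction to a wave equation

By a *classical solution* we mean a $C^2$ solution with $\zeta_t>0$ and $p>0$. Let $\zeta_{nn}$ and $\zeta_{\perp\perp}$ be the components of the Hessian along $\mathbf n$ and $\mathbf n^\perp$. Then $\mathbf n\cdot\nabla p=-\zeta_{nn}$ and $\nabla\cdot\mathbf n=-\zeta_{\perp\perp}/p$. Substituting $q=(\zeta_t/F)^{1/\gamma}$ into $\mathbf n\cdot\nabla\ln q+\nabla\cdot\mathbf n=0$ gives
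$$\mathcal N[\zeta]\equiv\mathbf n\cdot\nabla\zeta_t+c\,\zeta_{nn}-D\,\zeta_{\perp\perp}=0,\qquad c=\frac{\zeta_tF'}{F},\quad D=\frac{\gamma\zeta_t}{p}. \tag{2}$$

The steady states are
$$\zeta=t+\bar\zeta(r),\qquad \bar\zeta'=-\bar p,\qquad q=1/r,\qquad F(\bar p)=r^\gamma. \tag{3}$$
We work on an annulus $\Omega=\{a\le r\le R\}$, with $a>0$, on which $\bar c=F'(\bar p)/F(\bar p)$ is positive.

To linearize, put $\zeta=t+\bar\zeta+\eta$ and $q=(1+f)/r$. The slope changes by $-\eta_r$, and $\mathbf n$ acquires an azimuthal component $-\eta_\phi/(r\bar p)$. Equation (1) becomes
$$\eta_t+\bar c\,\eta_r=\gamma f,\qquad f_r=\frac{\eta_{\phi\phi}}{r^2\bar p}. \tag{4}$$
Thus $\bar c$ is the speed of kinematic waves on the solid. Define their travel time $\tau$ and a coefficient $V$ by
$$\tau(r)=\int_a^r\frac{dr}{\bar c}=\frac1\gamma\int_{\bar p(a)}^{\bar p(r)} r\,d\bar p,\qquad V=\frac{\gamma\bar c}{r^2\bar p}, \tag{5}$$
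and write $L=\tau(R)$. Then Eq. (4) is equivalent to
$$\partial_\tau(\eta_t+\eta_\tau)=V\eta_{\phi\phi},\qquad \gamma f=\eta_t+\eta_\tau. \tag{6}$$

## III. Travertine domes

### A. Steady state

Equation (3) gives $r^{3\gamma}=\bar p+\bar p^3$. For laminar flow this is the profile $r^2=\sin\theta/\cos^3\theta$ of Refs. [1,2]. We find
$$\bar c=\frac{1+3\bar p^2}{3\bar p(1+\bar p^2)},\qquad V=\frac{\gamma}{3r^2}\left(\frac1{\bar p^2}+\frac2{1+\bar p^2}\right), \tag{7}$$
so $V$ decreases outwards.

We take $r=a$ to be the rim of the central pond. Both the water and the kinematic waves enter there, so the discharge and the rim height must both be supplied. Near the steady state, Eq. (1) shows that this is equivalent to prescribing $\zeta$ and $\zeta_r$ at $r=a$. We call the vent *steady* when these have the values in Eq. (3). No condition is imposed at $r=R$.

### B. Linear stability analysis

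Multiplying Eq. (6) by $2(2\eta_\tau+\eta_t)$ gives
$$\partial_\tau e+\partial_tj=2V_\tau\eta_\phi^2+2\partial_\phi\!\left[V(2\eta_\tau+\eta_t)\eta_\phi\right], \tag{8}$$
where
$$j=\eta_\tau^2+V\eta_\phi^2,\qquad e=j+\gamma^2f^2+V\eta_\phi^2\ \ge j.$$
Since $V_\tau<0$, the right side of Eq. (8) has a non-positive integral over $\phi$. This has three consequences.

First, a steady vent has $e=0$ at $\tau=0$. The energy $\int_0^L\!\oint j\,d\phi\,d\tau$ therefore never increases.

Second, let $E(\tau)=\int_\tau^T\!\oint e\,d\phi\,dt$ for $\tau\le T$. Then
$$\frac{dE}{d\tau}\le-\oint(e-j)\big|_{t=\tau}\,d\phi-\oint j\big|_{t=T}\,d\phi\le0.$$
For a steady vent $E(0)=0$, so $E\equiv0$ and $\eta=0$ whenever $t\ge\tau$.

Third, suppose that $\eta=0$ initially and the vent is noisy. Then $\int_0^T\!\oint e\,d\phi\,dt$ is non-increasing in $\tau$. In particular, mean-square fluctuations of the relative discharge are bounded by the input at the vent, uniformly in frequency and azimuthal number.

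We can now identify the growing modes of Ref. [2]. For circular symmetry and constant flux, $f=0$ and $\eta=\eta_*(t-\tau)$, where $\eta_*$ is the history of the vent height. That paper uses the radial displacement at fixed slope, which is $\delta r=\eta_r/\bar p'=r\eta_\tau/\gamma$. The choice $\eta_*(t)=e^{\lambda t}$ gives
$$\delta r\propto r\,e^{-\lambda\tau}e^{\lambda t}. \tag{9}$$
Take laminar flow and $a=0$, as in Ref. [2], and let $x=\tan\theta$. Then $r\sim\theta^{1/2}$ near the vent, and $\tau=\frac35x^{5/2}+\frac32x^{1/2}+O(1)$ for large $x$. These reproduce the power law and the exponent of the mode called $\delta r_1$ there, with $\lambda'=3\lambda/2$.

That mode is therefore a true solution, but it requires the vent itself to rise exponentially. The condition $\delta r(0)=0$ used in Ref. [2] does not exclude it, because the factor $r$ in Eq. (9) satisfies the condition automatically. Some condition on the vent height is necessary: without one, any $\eta_*$ supported in $t>0$ gives a nonzero solution with zero initial data.

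**Result 1.** *With a steady vent, the linearized dome has no eigenvalues for any azimuthal number. The energy of a perturbation never increases, and the perturbation vanishes for $t\ge\tau(r)$.*

### C. Nonlinear stability analysis

Write $\zeta=t+\bar\zeta+u$, and prescribe
$$u|_{t=0}=u_0,\qquad (u,u_r)|_{r=a}=(\beta_0,\beta_1).$$
The data are smooth. To make them compatible, we assume that $u_0$ vanishes near the rim and that $\beta_0,\beta_1$ vanish for $t$ near or below zero. We measure their size by
$$\varepsilon=\|u_0\|_{C^{11}(\Omega)}+\|\beta_0\|_{H^4}+\|\beta_1\|_{H^3}, \tag{10}$$
with Sobolev norms taken over $(\phi,t)\in S^1\times\mathbb R$. Below, $\partial$ denotes all first derivatives in space and time.

**Comparing two solutions.** We use the energy method for uniqueness of nonlinear waves [13]. Let $\zeta$ and $\tilde\zeta$ be classical solutions of $\mathcal N=S$ on $\Omega\times[T_0,T_1]$, with the same source $S$ and the same vent data. Assume that the first derivatives of $\zeta$ are close to those of the steady dome. No smallness is assumed of $\tilde\zeta$.

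From $\zeta$, form the $C^1$ vector fields
$$N=\mathbf n\cdot\nabla,\qquad M=\mathbf n^\perp\cdot\nabla,\qquad Y=\partial_t+cN.$$
In Cartesian coordinates, $\mathcal N$ is linear in the second derivatives, with coefficients that are smooth functions of the first derivatives. Subtracting the two equations therefore shows that $w=\tilde\zeta-\zeta$ obeys
$$|NYw-DM^2w|\le C|\partial w|. \tag{11}$$
The constant depends on bounds for the first and second derivatives of the two solutions, and on positive lower bounds for their slopes and growth rates.

Commutators of $N$, $M$ and $Y$ are first-order operators with bounded coefficients. Up to terms of order $|\partial w|^2$, we thus have
$$2Nw\,(NYw-DM^2w)=Y(Nw)^2+D\,N(Mw)^2-2D\,M(Nw\,Mw),$$
$$2Yw\,(NYw-DM^2w)=N(Yw)^2+D\,Y(Mw)^2-2D\,M(Yw\,Mw).$$
Adding these, we see that the space-time current
$$J=\left[(Nw)^2+D(Mw)^2\right]Y+\left[(Yw)^2+D(Mw)^2\right]N-2D(Nw+Yw)(Mw)\,M \tag{12}$$
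satisfies $|\operatorname{div}J|\le C|\partial w|^2$.

Its time component, $J^t=(Nw)^2+D(Mw)^2$, is non-negative and contains only spatial derivatives of $w$. When $\zeta$ is the steady dome, its radial component is
$$J^r=\bar c\,J^t+(Yw)^2+D(Mw)^2. \tag{13}$$
This is a positive definite form in $\partial w$. By continuity, $J^r$ remains positive definite for nearby $\zeta$.

Apply the divergence theorem between the radii $a$ and $r$. The flux at $r=a$ vanishes, and the outward flux at $t=T_1$ is non-negative. Gronwall's inequality in $r$ then gives
$$\sup_{a\le r\le R}\int_{T_0}^{T_1}\!\!\oint|\partial w|^2\,d\phi\,dt\le C\int_\Omega|\nabla w|^2\big|_{t=T_0}. \tag{14}$$

Now let $\zeta$ be the steady dome, and let the vent of $\tilde\zeta$ be steady for $t\ge t_0$. Repeat the argument on the region $t_0+\tau(r)\le t\le T_1$. The outward flux through its lower boundary is a positive multiple of $J^r-\bar cJ^t$, which is non-negative by Eq. (13). This boundary term can be discarded, leaving zero on the right of the estimate. Hence $\partial w=0$ in the region, and since $w=0$ at the vent,
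$$\tilde\zeta=t+\bar\zeta(r)\qquad\text{for } t\ge t_0+\tau(r). \tag{15}$$

**Solving outwards from the vent.** Let $(\xi,\mu,\omega)$ be dual to $(r,\phi,t)$. At the steady dome, the principal symbol of Eq. (2) is $\bar c\xi^2+\omega\xi-D\mu^2/r^2$. It has distinct real roots $\xi$ whenever $(\mu,\omega)\ne0$. Near the dome, $\mathcal N=S$ is therefore a strictly hyperbolic quasilinear equation for $u$, with $r$ as the evolution variable. Its coefficients are smooth in $r$ and $\partial u$, and $u=0$ solves it when $S=0$.

We quote the standard theorem for such equations in two transverse dimensions [14]. Let $X(r)=\|u\|_{H^4}+\|u_r\|_{H^3}$. Sufficiently small data in $H^4\times H^3$, with a source continuous in $r$ with values in $H^3$, give a local solution continuous in those spaces. There are constants $\delta_0$ and $C$ such that, as long as $X\le\delta_0$, the solution continues and obeys
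$$X(r)\le C\Big[X(a)+\sup_r\|S\|_{H^3}\Big],\qquad a\le r\le R. \tag{16}$$
If the bracket is less than $\delta_0/2C$, then $X$ never reaches $\delta_0$, so the solution exists on all of $[a,R]\times S^1\times\mathbb R$. Sobolev embedding, together with the equation for $u_{rr}$, shows that it is $C^2$, with $\|u\|_{C^2}$ bounded by a constant times the bracket.

**Matching the initial surface.** The plane $t=0$ is characteristic, so the initial condition needs separate treatment. Following an idea of Rendall [15], we produce it by means of a source acting only at negative times.

Near the dome, Eq. (2) has the form
$$\mathcal N=n_r\left[u_{tr}+b\,u_{t\phi}+(1+u_t)K\right], \tag{17}$$
$$b=\frac{n_\phi}{rn_r},\qquad K=\frac1{n_r}\left(\frac{F'}{F}\zeta_{nn}-\frac\gamma p\zeta_{\perp\perp}\right).$$
The functions $b$ and $K$ contain only spatial derivatives of $u$, of order at most two, and vanish for $u=0$.

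Let $u_k$ stand for $\partial_t^ku$ at $t=0$. Requiring the $k$th time derivative of the bracket in Eq. (17) to vanish at $t=0$ gives
$$(\partial_r+b_0\partial_\phi+K_0)\,u_{k+1}=B_k,\qquad u_{k+1}|_{r=a}=0,\qquad k=0,1,2. \tag{18}$$
Here $b_0$ and $K_0$ are evaluated on $u_0$. The term $B_k$ is a smooth function of $r$ and of $u_0,\dots,u_k$ and their derivatives up to second order, and it vanishes when these do.

The curves $d\phi/dr=b_0$ start on the rim and fill $\Omega$. Integrating Eq. (18) along them defines $u_1,u_2,u_3$ in turn. Each is smooth and vanishes near the rim, and
$$\|u_{k+1}\|_{C^l}\le C\max_{i\le k}\|u_i\|_{C^{l+2}}$$
when the right side is small. Starting from $C^{11}$, we obtain $\|u_k\|_{C^5}\le C\varepsilon$ for $k\le3$.

Choose a smooth, compactly supported $\chi(t)$ equal to one near zero, and set
$$\hat u=\chi(t)\sum_{k=0}^3\frac{t^ku_k}{k!},\qquad 
S=\begin{cases}\mathcal N[t+\bar\zeta+\hat u],&t\le0,\\[2pt]0,&t>0.\end{cases}$$
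By Eq. (18), $S$ and its first two time derivatives are continuous across $t=0$. Hence $S$ is continuous in $r$ with values in $H^3$, and its norm is at most $C\varepsilon$. For small $\varepsilon$, the preceding step gives a solution $u$ of $\mathcal N=S$ with vent data $(\beta_0,\beta_1)$ and $\|u\|_{C^2}\le C\varepsilon$.

For $t\le0$, both $u$ and $\hat u$ solve this equation with zero vent data. Apply Eq. (14) to them with $T_1=0$. The constant is independent of $T_0$, because both are uniformly small in $C^2$. Since $\partial(u-\hat u)$ is square integrable, the right side tends to zero along some sequence $T_0\to-\infty$. It follows that $u=\hat u$ for $t\le0$.

In particular $u|_{t=0}=u_0$, while for $t\ge0$ the source is absent. Thus $u$ solves our problem. Equation (14) with $T_0=0$ shows that any other classical solution with the same data coincides with it.

**The relaxation time.** Take $u_0$ axisymmetric and the vent steady. By uniqueness the solution stays axisymmetric, so $q=1/r$ and
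$$u_t=r^{-\gamma}\left[F(\bar p-u_r)-F(\bar p)\right]=-\tilde c\,u_r,\qquad \tilde c=\bar c+O(\varepsilon).$$
The value of $u$ is constant along the curves $dr/dt=\tilde c$. A small enough bump placed close enough to the rim therefore stays in $\Omega$ for a time arbitrarily close to $L$.

Collecting these steps, we obtain our main result. Its proof used only $\gamma>0$ and $F,F'>0$, so it covers both laminar and turbulent flow.

**Result 2.** *Fix $0<a<R<\infty$.*

*(a) There are constants $\varepsilon_0,C>0$ such that data with $\varepsilon\le\varepsilon_0$, of any angular dependence, give a unique classical solution of Eq. (1) for all $t\ge0$. It satisfies $\|u\|_{C^2}\le C\varepsilon$.*

*(b) Any classical solution, of any amplitude, whose vent is steady for $t\ge t_0$ equals the steady dome for $t\ge t_0+\tau(r)$, as long as it exists.*

*(c) With a steady vent, the solutions in (a) are exactly steady on all of $\Omega$ from time $L=\tau(R)$ onwards. No shorter time works for all small data.*

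### D. Profiles with kinks

The restriction to finite $R$ in Result 2(a) cannot be removed. With circular symmetry and constant flux, $\zeta_r=-P(r^\gamma v)$, where $v=\zeta_t$ and $P=F^{-1}$. Hence $v$ is constant on the curves $dt/dr=r^\gamma P'(r^\gamma v)$. The curve leaving the rim at time $t_0$ satisfies
$$\frac{\partial t}{\partial t_0}=1+v'(t_0)\int_a^r\rho^{2\gamma}P''\big(\rho^\gamma v(t_0)\big)\,d\rho .$$
Since $P''(y)\sim-2/(3y^3)$ for large $y$, the integral tends to $-\infty$. Any acceleration of the rim, however small, makes these curves cross at a finite radius.

In the axisymmetric problem, relaxation survives the resulting kinks. Let $\zeta$ be a continuous viscosity solution [16] of
$$\zeta_t=r^{-\gamma}F(-\zeta_r),\qquad \zeta(a,t)=t+\bar\zeta(a), \tag{19}$$
with $F$ extended as an odd function. This means that a $C^1$ function touching $\zeta$ from above at an interior point satisfies the equation there with $\le$, and one touching from below satisfies it with $\ge$.

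The identity
$$2(1+3p^2)^3-27p^2(1+p^2)^2=(3p^2-1)^2(3p^2+2)$$
shows that $F'\ge2^{-1/3}$ at every nonzero slope. Define
$$\tau_*(r)=\frac{2^{1/3}}{1+\gamma}\left(r^{1+\gamma}-a^{1+\gamma}\right). \tag{20}$$
Let $\Psi\ge0$ be any non-decreasing $C^1$ function with $\Psi(\tau_*(r))\ge|u(r,0)|$ on $[a,R]$. For $\delta,t_1>0$, put
$$\Phi=\Psi(\tau_*-t)+\frac{\delta}{R-r}+\frac{\delta}{t_1-t}.$$
Then $\Phi_r>0$ and $\Phi_t+\Phi_r/\tau_*'>0$.

If $u-\Phi$ were positive somewhere in $[a,R)\times[0,t_1)$, it would attain its maximum at an interior point. At that point,
$$1+\Phi_t\le r^{-\gamma}F(\bar p-\Phi_r)\le1-\Phi_r/\tau_*',$$
which is a contradiction. A negative minimum of $u+\Phi$ is excluded in the same way. Letting $\delta\to0$ gives $|u|\le\Psi(\tau_*-t)$.

We may take $\Psi$ constant. Because $u(a,0)=0$, we may instead take it arbitrarily small on $(-\infty,0]$. The two choices give the following.

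**Result 3.** *Every continuous viscosity solution of Eq. (19) satisfies $|u|\le\max|u(\cdot,0)|$. It equals the steady dome for $t\ge\tau_*(r)$, a time independent of the initial profile.*

## IV. Stalactites

### A. Steady state

Equation (3) now gives $r=(1+\bar p^2)^2/\bar p$, the ideal shape of Short *et al.* [3]. The body of the stalactite is the branch $\bar p>1/\sqrt3$, on which the radius increases away from the tip. We take $\Omega$ in this branch and denote its end slopes by $p_a<p_R$. From Eq. (5),
$$\bar c=\frac{3\bar p^2-1}{3\bar p(1+\bar p^2)},\qquad \frac{d\tau}{d\bar p}=\frac{3(1+\bar p^2)^2}{\bar p},\qquad V=\frac{3\bar p^2-1}{9(1+\bar p^2)^5}. \tag{21}$$
Kinematic waves again travel towards larger $r$, which is now against the flow. A steadily advancing tip imposes $\eta=0$ at $r=a$. A uniform water supply imposes $f=0$ at $r=R$.

### B. Linear stability analysis

For $\eta=y(\tau)e^{\lambda t+im\phi}$, with integer $m\ge0$, Eq. (6) becomes
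$$y''+\lambda y'+m^2Vy=0,\qquad y(0)=0,\qquad y'(L)+\lambda y(L)=0. \tag{22}$$
The substitution $\psi=e^{\lambda\tau/2}y$ gives
$$-\psi''-m^2V\psi=-\frac{\lambda^2}{4}\psi,\qquad \psi(0)=0,\qquad \psi'(L)=-\frac\lambda2\psi(L). \tag{23}$$
This boundary problem is familiar from Regge's work on scattering [17].

If $\operatorname{Re}\lambda>0$, extend $\psi$ beyond $L$ by $\psi(L)e^{-\lambda(\tau-L)/2}$. The extension is $C^1$ and square integrable. It is an eigenfunction of the self-adjoint operator
$$\mathcal L_m=-\frac{d^2}{d\tau^2}-m^2V\,\mathbf 1_{[0,L]} \tag{24}$$
on the half-line, with a Dirichlet condition at zero. Hence $\lambda^2$ is real, and so $\lambda$ is real and positive. Conversely, each negative eigenvalue $-\kappa^2$ of $\mathcal L_m$ gives a solution of Eq. (22) with $\lambda=2\kappa$. It remains to count these bound states.

For $m=0$ there are none. For $m=1$, Eq. (21) shows that $\bar p_{\tau\tau}=-V\bar p$, which expresses invariance under horizontal translation. Integrating by parts, for real $\psi$ with $\psi(0)=0$, we find
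$$\int_0^L(\psi'^2-V\psi^2)\,d\tau=\int_0^L\bar p^{\,2}\left[(\psi/\bar p)'\right]^2d\tau+\frac{\bar p_\tau}{\bar p}\psi^2\Big|_{\tau=L}\ge0 .$$
Thus $\mathcal L_1\ge0$, and again there are none.

For $m\ge2$ we use the oscillation theorem [18]. It states that the number $Z_m$ of negative eigenvalues equals the number of zeros in $(0,\infty)$ of the solution of $\mathcal L_m\psi=0$ with $\psi(0)=0$, $\psi'(0)=1$.

Put $s=\ln\bar p$ and $\sigma=\bar p^2/(1+\bar p^2)$. By Eq. (21), this solution satisfies
$$\psi_{ss}-4\sigma\psi_s+m^2(4\sigma-1)\psi=0$$
on the stalactite. Writing $\psi=(1+\bar p^2)z$ and using $\sigma_s=2\sigma(1-\sigma)$, we obtain
$$z_{ss}+\left[m^2+2(2\sigma-1)(m^2-2\sigma)\right]z=0. \tag{25}$$
For $\bar p\ge1$ we have $1/2\le\sigma<1$, so the bracket is at least $m^2$. By Sturm comparison, every interval $(s_0,s_0+\pi/m]$ in this range contains a zero. Therefore
$$Z_m\ge\left\lfloor\frac m\pi\ln\frac{p_R}{\max(1,p_a)}\right\rfloor,\qquad m\ge2. \tag{26}$$

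Let $\lambda_m$ be the largest growth rate, and $V_{\max}$ the maximum of $V$ on $[0,L]$. Clearly $\lambda_m^2/4\le m^2V_{\max}$. A fixed normalized trial function supported where $V>V_{\max}-\delta$ gives $\lambda_m^2/4\ge m^2(V_{\max}-\delta)-C_\delta$. Since $\delta$ is arbitrary,
$$\lambda_m/m\to2\sqrt{V_{\max}}\qquad(m\to\infty). \tag{27}$$

Finally, Eq. (22) gives $\|y''\|\le Cm\|y'\|+Cm^2\|y\|$ in $L^2$ for the corresponding eigenfunction. Interpolation yields $\|y'\|\le Cm\|y\|$, and differentiating the equation yields $\|y^{(l)}\|\le C_lm^l\|y\|$. The initial Sobolev norms of these modes thus grow only as powers of $m$, whereas their amplification $e^{\lambda_mt}$ is exponential in $m$.

**Result 4.** *The eigenvalues of the ideal stalactite with positive real part are exactly the numbers $2\kappa>0$ for which $-\kappa^2$ is an eigenvalue of $\mathcal L_m$. There are none for $m=0$ or $m=1$. For $m\ge2$ their number obeys Eq. (26), so every such $m$ is unstable once $p_R\ge e^{\pi/2}\max(1,p_a)$. On any annulus, all sufficiently large $m$ are unstable, with growth rates given by Eq. (27). The linearized problem is ill posed: no bound $\|\eta(t)\|_{L^2}\le C\|\eta(0)\|_{H^l}$ holds for any $t>0$ and $l$.*

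## V. Comparison between domes and stalactites

Both motifs obey Eq. (6), with $V>0$ and with kinematic waves moving outwards. They differ in where the water enters.

On a dome, water and kinematic waves travel in the same direction. A bump can influence only the surface below it, and every influence moves at least as fast as the kinematic wave. The disturbed region is therefore swept off the dome.

On a stalactite, the two travel in opposite directions. A hanging ridge gathers water and delivers it lower down, where the surface grows faster. The kinematic wave carries this excess back up the ridge, which then gathers more water. An axisymmetric calculation cannot detect this loop, because it has no lateral redistribution of water. Our $m=0$ result agrees with Ref. [2].

Within this model, surface tension is not needed to explain the persistence of domes. Nor is there an intrinsic dome instability that could trigger film break-up, a possibility raised in Ref. [2]. This leaves intact the capillary explanation of dome fluting in Ref. [1].

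For stalactites, the unbounded growth rate resembles that found for erosion by Smith and Bretherton [9]. It shows that the model needs additional physics at short azimuthal wavelengths. We expect capillarity to cut off the spectrum, as in the flat-wall theories [7,8], and it may remove the instability altogether on thin stalactites. We have not calculated this cutoff.

## VI. Conclusion

We have extended the stability theory of precipitation motifs to three dimensions and, for domes, to the fully nonlinear equations. A steadily fed dome is nonlinearly stable and regains its exact shape in the transit time of a kinematic wave. The ideal stalactite has no growing modes with $m\le1$, but is unstable to fluting, with a spectrum determined by a one-dimensional Schrödinger operator.

These results concern the thin-film model without capillarity, with the motion of the vent or tip prescribed. They do not address the terrace-forming instability of Ref. [2], which involves fluid inertia. Natural next steps are to couple the dome to a growth law for its rim, and to include surface tension in Eq. (22) so as to predict the number of flutes.
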